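\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}

\begin{document}

\begin{abstract}
We prove the bilinear analogue of the theorem of Lebedev and Olevskii on
Fourier multipliers with bounded powers. If the powers of
$e^{2\pi i\phi(\xi-\eta)}$ are uniformly bounded bilinear multipliers, then
$\phi$ is locally affine modulo $1$ off a closed null set and has finitely
many gradients. This holds for measurable $\phi$ and all H\"older exponents
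with $1\le p_1,p_2<\infty$. It was known for $C^1$ phases and exponents
outside the local $L^2$ range.

The main tool is a structure theorem for general unimodular multilinear
symbols with bounded powers. We also determine all $C^1$ phases $\vp$ for
which $e^{2\pi i\lambda\vp(\xi,\eta)}$ is a bounded family of bilinear
multipliers, and we show that for general symbols the literal analogue of the
linear theorem is false.
\end{abstract}

\title{Multilinear Fourier multipliers with bounded powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$. If $\phi$ is a real affine function on $\R^n$, then
$e(\lambda\phi)$ is an $L^p$ Fourier multiplier of norm one for every real
$\lambda$. For $p=2$ this is true of every real measurable $\phi$. For
$p\ne2$ it is a classical problem to describe the phases for which these
norms stay bounded. Beurling and Helson \cite{BH} solved it for $p=1$. For
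$1<p<\infty$, $p\neq2$, H\"ormander \cite{Ho} proved that such a phase is
affine if it is of class $C^2$, and conjectured the same for $C^1$. Lebedev
and Olevskii proved the conjecture in \cite{LO1}, and in \cite{LO2} they
removed all regularity assumptions: if $\phi$ is measurable and the
multipliers $e(N\phi)$, $N\in\Z$, are uniformly bounded on $L^p$, then $\phi$
is affine modulo $1$ on the domains complementary to a closed null set, and
its gradient takes finitely many values.

We study this problem for the operators
$$
T_m(f_1,\dots,f_k)(x)=\int_{\R^{kn}}m(\xi)\prod_{l=1}^k\wh{f_l}(\xi_l)\,
e\big(x\cdot(\xi_1+\dots+\xi_k)\big)\,d\xi ,
$$
where $k\ge2$, $m$ is bounded and the $f_l$ are Schwartz functions on $\R^n$.
Throughout,
$$
1\le p_1,\dots,p_k<\infty,\qquad 1/p=1/p_1+\dots+1/p_k,
$$
and $\|m\|$ is the norm of $T_m$ from $L^{p_1}\times\dots\times L^{p_k}$ to
$L^p$. When $k=2$ we also write $(\xi,\eta)$ for $(\xi_1,\xi_2)$.

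Bernicot and Germain \cite{BG} proved dispersive estimates for bilinear
symbols with smooth nondegenerate phases. The question of bounded powers was
taken up by Jotsaroop and Shrivastava \cite{JS}. They showed that
$\|e(\lambda\phi(\xi-\eta))\|\to\infty$ for every nonaffine $C^1$ function
$\phi$, provided that the exponents lie outside the local $L^2$ range
$p_1,p_2,p'\ge2$. Their lower bound for a phase with $J$ distinct gradients
is $J^{\gamma-1/2}$, where $\gamma=\max(1/p_1,1/p_2,1/p')$, so it gives no
information inside that range. There they treated certain quadratic phases,
and the general case remained open. Our first result covers the local $L^2$
range and requires no regularity.

\begin{thm}\label{T:ridge}
Let $k=2$ and $\alpha\in\R\setminus\{0,-1\}$. Suppose that
$\phi:\R^n\to\R$ is measurable and that
$$
\sup_{N\in\mathbb N}\|e(N\phi(\xi-\alpha\eta))\|<\infty .
$$
Then there is an open set of full measure in $\R^n$ on each of whose
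components $\phi$ agrees a.e., modulo $1$, with an affine function. These
affine functions have only finitely many distinct gradients.

Moreover, for every nonaffine real $\phi\in C^1(\R^n)$ we have
$\|e(\lambda\phi(\xi-\alpha\eta))\|\to\infty$ as $|\lambda|\to\infty$.
\end{thm}

Several affine pieces can occur. If $n=1$, $p_1,p_2>1$ and $p>2/3$, the
bounds of Lacey and Thiele \cite{LT} for the bilinear Hilbert transform show
that the hypothesis holds whenever $\phi$ is affine on each interval of a
finite partition of $\R$.

For general symbols Plancherel's theorem supplies further examples. We assume
that either $k=2$, or
\begin{equation}\label{E:R}
\sum_{l\in S}\frac1{p_l}\ne\frac12
\quad\text{for every $S\subset\{1,\dots,k\}$ with $|S|\ge2$.}
\end{equation}
Condition \eqref{E:R} holds for all exponents off finitely many
hypersurfaces, and in particular for $L^2\times\dots\times L^2\to L^{2/k}$.
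For $k=2$ it means that $p\ne2$. Under \eqref{E:R}, we call a real function
on $\R^{kn}$ \emph{elementary} if it has the form
$$
\vp_1(\xi_1)+\dots+\vp_k(\xi_k),
$$
where each $\vp_l$ is measurable, and is affine if $p_l\ne2$. When $k=p=2$,
the elementary functions are the sums of an affine function and a measurable
function of $\xi_1+\xi_2$. In both cases H\"older's inequality and
Plancherel's theorem give $\|e(\lambda\vp)\|\le1$ for elementary $\vp$.

\begin{thm}\label{T:main}
Assume that $k=2$ or that \eqref{E:R} holds. Let $\vp:\R^{kn}\to\R$ be
measurable and let $K=\sup_{N\in\mathbb N}\|e(N\vp)\|<\infty$. Then, up to a
null set, $\R^{kn}$ is a countable disjoint union of measurable sets on each
of which $\vp$ agrees modulo $1$ with an elementary function.

If no subsum of $1/p_1+\dots+1/p_k$ equals $1/2$, these functions are affine.
The sets can then be chosen so that, on every fibre obtained by fixing all
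but one of $\xi_1,\dots,\xi_k$, at most $C(K,p_1,\dots,p_k)$ distinct
gradients occur.
\end{thm}

In contrast with the linear theorem, the sets in Theorem~\ref{T:main} cannot
in general be taken open, and infinitely many gradients may occur; see
Proposition~\ref{P:example}. For $C^1$ phases we obtain a necessary and
sufficient condition.

\begin{thm}\label{T:C1}
Assume that $k=2$ or that \eqref{E:R} holds, and let $\vp\in C^1(\R^{kn})$ be
real. Then $\liminf_{|\lambda|\to\infty}\|e(\lambda\vp)\|<\infty$ if and only
if $\vp$ is elementary.
\end{thm}

We make no claim for $k\ge3$ when \eqref{E:R} fails.

The analytic part of the proof is a square function inequality for translates
that is related to the one in \cite{JS}. The difference is that all our test
points lie on one fibre, so that only one input is vector-valued. This
produces growth inside the local $L^2$ range. For measurable phases we follow
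the plan of \cite{LO2}: bounded powers force integer relations among the
values of the phase, and such relations lead to polynomials. On the product
grids required here, a single relation can be satisfied by arbitrary
functions of a linear form. We remove these by an induction on subspaces
based on Gallai's theorem.

\section{Preliminary material}

We write $\Delta_yF(x)=F(x+y)-F(x)$ and take measurable functions to be
Borel. If $p_l=2$, then multiplying $m$ by a unimodular function of $\xi_l$
does not change $\|m\|$, by Plancherel's theorem and approximation.

Let $W=W_1\times\dots\times W_k\subset(\Z^r)^k$ be finite. For
$z:W\to\mathbb C$, let $T_z$ be the $k$-linear multiplier operator on $\T^r$
with symbol $z$, acting on trigonometric polynomials with spectra in
$W_1,\dots,W_k$. We denote its
$L^{p_1}\times\dots\times L^{p_k}\to L^p$ norm by $[z]$. This quantity is
continuous in $z$ and does not increase under restriction to a smaller
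product set. It is unchanged when $z$ is transported from $W$ to $x+hW$,
where $x\in\Z^{kr}$ and $h\in\mathbb N$. For a real $n\times r$ matrix $M$
we put $My=(My_1,\dots,My_k)$.

The first lemma is a restriction theorem of de Leeuw type; compare \cite{FS}.

\begin{lm}\label{L:restr}
If $M$ is injective on $\Z^r$ and every point of $\xi+MW$ is a Lebesgue point
of $m$, then the function $z(w)=m(\xi+Mw)$ on $W$ satisfies $[z]\le\|m\|$.
\end{lm}

\begin{proof}
Given $P_l$ with spectrum in $W_l$, let
$$
f_l(x)=e(\xi_l\cdot x)P_l(M^tx)e^{-\pi|\ve x|^2/p_l}.
$$
The Lebesgue point condition and the boundedness of $m$ give, uniformly in
$x$ as $\ve\to0$,
$$
|T_m(f_1,\dots,f_k)(x)|
=|T_z(P_1,\dots,P_k)(M^tx)|\,e^{-\pi|\ve x|^2/p}+o(1).
$$
For $G\in C(\T^r)$ and $\omega\in L^1(\R^n)$ we have
$\ve^n\int G(M^tx)\omega(\ve x)\,dx\to\int G\int\omega$; for characters this
is the Riemann--Lebesgue lemma. Now integrate the $p$-th power over
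$|x|\le R/\ve$, and let $\ve\to0$ and then $R\to\infty$.
\end{proof}

A statement of the following kind is used in \cite{LO2}. We prove it by the
self-correction argument of Rubinfeld and Sudan \cite{RS}.

\begin{lm}\label{L:poly}
Let $F:\R^d\to\R$ and $E\subset\R^d$ be measurable, and let $D\ge1$. Suppose
that $\Delta_y^DF(x)\in\Q$ for a set of pairs $(x,y)\in E\times\R^d$ of
positive measure. Then $F$ agrees with a polynomial on a subset of $E$ of
positive measure.
\end{lm}

\begin{proof}
The function $\Delta_y^DF(x)$ is constant on a set $Z\subset E\times\R^d$ of
positive measure. After a translation, $Z$ has a density point $(0,y_0)$. The
shift of $(x,y)$ by $(s,-s/i)$ leaves $x+iy$ fixed. Taking the differences
along these shifts for $i=1,\dots,D$, we get $\Delta_s^DF(x)=0$ whenever the
$2^D$ points involved belong to $Z$. Hence
$$
Z'=\{(x,s):x\in E,\ \Delta_s^DF(x)=0\}
$$
has density one at $(0,0)$. On $Z'$ we have $F(x)=G(x,s)$, where
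$$
G(x,s)=\sum_{i=1}^Dc_iF(x+is),\qquad c_i=(-1)^{i+1}\binom Di .
$$

Let $B$ be the ball of radius $\delta$ about $0$. Fix $x\in B$ and choose
$s,t$ independently and uniformly in $B$. With probability $1-o(1)$ as
$\delta\to0$, uniformly in $x$, all the pairs $(x+is,t)$ and $(x+it,s)$,
$1\le i\le D$, lie in $Z'$. In that case
$$
G(x,s)=\sum_{i,j}c_ic_jF(x+is+jt)=G(x,t).
$$
Thus $G(x,\cdot)$ takes a single value $\tilde F(x)$ with probability
$1-o(1)$. Fix a small $\delta$. The function $\tilde F$ is measurable, being
the median of $G(x,\cdot)$. It is bounded on $B$, because $F$ is bounded on
$(D+1)B$ outside a set of arbitrarily small measure. Also, most $x\in B$
belong to $E$ and satisfy $\tilde F(x)=F(x)$.

Suppose that $x+jy\in B$ for $0\le j\le D$, and choose $s,t$ uniformly in
$(D+1)^{-1}B$. With positive probability,
$\tilde F(x+jy)=G(x+jy,s+jt)$ for $0\le j\le D$ and $(x+is,y+it)\in Z'$ for
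$1\le i\le D$. Therefore
$$
\Delta_y^D\tilde F(x)=\sum_{i=1}^Dc_i\,\Delta_{y+it}^DF(x+is)=0 .
$$
It follows that $(y\cdot\nabla)^D\tilde F=0$ in the sense of distributions on
$B$ for every $y$. So $\tilde F$ is a polynomial a.e.\ on $B$.
\end{proof}

Finally, we recall Gallai's theorem \cite{GRS}. Given $d$, $L$ and a number
of colours, there is an $R$ such that every colouring of $\{1,\dots,R\}^d$
contains a monochromatic set $x+q\{-L,\dots,L\}^d$ with $q\in\mathbb N$.

\section{Proof of Theorem~\ref{T:C1}}

Let $X$ be $\R^n$ or $\T^r$, and let $a_j=(a_j^1,\dots,a_j^k)\in X^k$ for
$1\le j\le J$. We consider the inequality
\begin{equation}\label{E:sq}
\begin{split}
\Big\|\Big(\sum_j\Big|f_j(\cdot+a_j^1)\prod_{l=2}^kg_l&(\cdot+a_j^l)\Big|^2
\Big)^{1/2}\Big\|_{p}\\
&\le A\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p_1}
\prod_{l=2}^k\|g_l\|_{p_l}.
\end{split}
\end{equation}
By Fatou's lemma it holds for all functions once it holds on a dense class.
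It passes to subfamilies of $(a_j)$.

\begin{lm}\label{L:count}
Suppose that \eqref{E:sq} holds. Then each of the following takes at most
$C(A,p_1,\dots,p_k)$ values as $j$ varies:
\begin{enumerate}
\item[(i)] $(a_j^2,\dots,a_j^k)$, if \eqref{E:R} holds;
\item[(ii)] $a_j$, if \eqref{E:R} holds and $p_1\ne2$;
\item[(iii)] $a_j^1-a_j^2$, if $k=p=2$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $a_j^0=0$ and $1/p_0=1-1/p$. Suppose that, for some
$l_1,l_2\in\{0,\dots,k\}$, the map $j\mapsto a_j^{l_1}-a_j^{l_2}$ is
injective and that $J$ is large in terms of $A$ and the exponents. We claim
that there is a set $S$ containing exactly one of $l_1,l_2$ such that
\begin{equation}\label{E:S}
1\in S\subset\{1,\dots,k\},\qquad\sum_{l\in S}1/p_l=1/2 .
\end{equation}
This implies the lemma: \eqref{E:S} forces $S=\{1\}$ and $p_1=2$ under
\eqref{E:R}, and it forces $S=\{1,2\}$ when $k=p=2$.

A function on $J$ points is either constant on at least $\sqrt J$ of them or
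injective on at least $\sqrt J$ of them. (The same count of long and short
rows is used for bilinear multipliers in \cite{GHS}.) We apply this to each
of the maps $j\mapsto a_j^l-a_j^{l'}$. After passing to a subfamily, whose
size is still large and is again denoted by $J$, each map is constant or
injective. Call $l$ and $l'$ equivalent if it is constant.

Let $S$ be an equivalence class and fix $l_0\in S$. Let $B$ be a small ball
about $0$, and put $B_j^l=a_j^l-a_j^{l_0}+B$. For fixed $l$, these $J$ balls
coincide if $l\in S$ and are disjoint otherwise. Take for $f_j$ the indicator
of $B_j^1$ and for $g_l$ the indicator of $\bigcup_jB_j^l$. The $j$-th
product on the left of \eqref{E:sq} is then the indicator of $B_j^0$. The
powers of $|B|$ on the two sides cancel, and we omit them. The left side is
$J^{1/2}$ if $0\in S$ and $J^{1/p}$ otherwise. The first norm on the right is
$J^{1/2}$ if $1\in S$ and $J^{1/p_1}$ otherwise. The norm of $g_l$ is $1$ if
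$l\in S$ and $J^{1/p_l}$ otherwise. Hence
$$
J^{\ve(S)}\le A,\qquad
\ve(S)=\sum_{l\in S}\frac1{p_l}-\frac{|S\cap\{0,1\}|}2 .
$$
Since $J$ is large, $\ve(S)\le0$ for every class. The sum of $\ve(S)$ over
all classes is zero, so they all vanish. At least one of the classes of $l_1$
and $l_2$ does not contain $0$, and for that class the equation $\ve(S)=0$
gives \eqref{E:S}.
\end{proof}

\begin{lm}\label{L:blow}
Suppose that $\|e(\lambda\vp)\|\le K$ along a sequence $\lambda\to\infty$.
Let $\xi^j=(\xi_1^j,\xi_2,\dots,\xi_k)$, $1\le j\le J$. Assume that $\vp$
agrees with a $C^1$ function $P_j$ on a set of density one at $\xi^j$. Then
\eqref{E:sq} holds on $\R^n$ with $a_j=\nabla P_j(\xi^j)$ and $A=C_0K$, where
$C_0$ depends only on the exponents.
\end{lm}

\begin{proof}
Let $f_j,g_l$ be Schwartz functions and let $\epsilon_j$ be independent
random signs. Apply $T_{e(\lambda\vp)}$ to
$$
\sum_j\epsilon_je(\xi_1^j\cdot x)f_j(x/\lambda)\quad\text{and}\quad
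e(\xi_l\cdot x)g_l(x/\lambda),\quad 2\le l\le k.
$$
The value of the result at $\lambda x$ is
$\sum_j\epsilon_j\omega_j(x)H_j(x)$, where $|\omega_j|=1$ and
$$
H_j=T_{m_j}(f_j,g_2,\dots,g_k),\qquad
m_j(u)=e\big(\lambda\vp(\xi^j+u/\lambda)-\lambda P_j(\xi^j)\big).
$$
We average the $p$-th power of the multiplier inequality over the signs. The
powers of $\lambda$ cancel. Since $p\le p_1$, Jensen's and Khintchine's
inequalities bound $\|(\sum|H_j|^2)^{1/2}\|_p$ by the right side of
\eqref{E:sq} with $A=C_0K$. As $\lambda\to\infty$, we have
$m_j(u)\to e(a_j\cdot u)$ locally in measure. So $H_j$ converges pointwise to
the $j$-th product in \eqref{E:sq}, and Fatou's lemma finishes the proof.
\end{proof}

Both lemmas hold with any other variable in the role of $\xi_1$.

\begin{prop}\label{P:rigid}
Assume that $k=2$ or that \eqref{E:R} holds, and that $\|e(\lambda\vp)\|$ is
bounded along a sequence $\lambda\to\infty$. Suppose that either $\vp=P$ is
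of class $C^1$, or $\vp$ agrees with a polynomial $P$ on a set $E$ of
positive measure. Then $P$ is elementary.
\end{prop}

\begin{proof}
In the first case put $E=\R^{kn}$. Write $\nabla_l$ for the gradient in
$\xi_l$, and fix $l$. Under \eqref{E:R}, let $G=\nabla_{l'}P$, where either
$l'\ne l$, or $l'=l$ and $p_l\ne2$. If $k=p=2$, let $G=\nabla_1P-\nabla_2P$.
By Lemmas~\ref{L:count} and~\ref{L:blow}, $G$ takes finitely many values at
the density points of $E$ on any fibre where only $\xi_l$ varies. Hence $G$
does not depend on $\xi_l$. In the first case this follows by continuity. In
the second, the polynomial $\nabla_lG$ vanishes on a set of positive measure,
and so identically.

Under \eqref{E:R} we conclude that $\nabla_lP$ depends only on $\xi_l$ and is
constant if $p_l\ne2$. If $k=p=2$, then $\nabla_1P-\nabla_2P$ is a constant
$c$, so $P-c\cdot\xi_1$ is a function of $\xi_1+\xi_2$.
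\end{proof}

Applied to $\vp$ or $-\vp$, the proposition gives the necessity in
Theorem~\ref{T:C1}. The sufficiency was noted in the introduction.

\section{Proof of Theorem~\ref{T:main}}

If $k=p=2$, an adjoint of $T_m$ has symbol $m(-\xi-\eta,\eta)$ and maps
$L^2\times L^{p_2}$ to $L^{p_1'}$. These exponents satisfy \eqref{E:R}, and
$p_2\ne2$. The conclusion for $\vp(-\xi-\eta,\eta)$ gives the conclusion for
$\vp$. We therefore assume \eqref{E:R} throughout this section. Put
$$
r=2k,\qquad d=kr,\qquad I=\{l:p_l=2\},\qquad V_l=\{y\in(\R^r)^k:y_l=0\}.
$$

\subsection{Integer relations}
We identify $\mu=(\mu^1,\dots,\mu^k)\in\Z^d$ with the linear functional
$\mu(y)=\sum_l\mu^l\cdot y_l$.

\begin{lm}\label{L:rel}
Let $\mu,\nu\in\Z^d$, with $\mu^1\ne0$ and $\nu\ne0$. If $p_1=2$, assume also
that $\nu$ does not vanish identically on $V_1$. Then there are a finite
product set $W\subset\Z^d$ and a finite set $\mc U\subset\Z^W$ with the
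following properties. Every $\psi:W\to\R$ with $[e(N\psi)]\le K$ for all
$N\in\mathbb N$ satisfies $\sum_wu(w)\psi(w)\in\Z$ for some $u\in\mc U$.
Furthermore, for every $u\in\mc U$,
\begin{enumerate}
\item[(a)] $\sum_{w:\,\mu(w)=t}u(w)\nu(w)\ne0$ for some $t\in\Z$;
\item[(b)] if $p_1=2$, then $\sum_{w:\,w_1=y}u(w)=0$ for every $y\in\Z^r$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix an irrational $\theta$ and let $a_j=j\theta\nu\in(\T^r)^k$. By
Lemma~\ref{L:count}, for large $J$ inequality \eqref{E:sq} with $A=C_0K$
fails for some trigonometric polynomials $f_j,g_l$. Let $Q\subset\Z^r$ be a
cube containing their spectra. For a large integer $R$, the sets
$W^j=(jR\mu^1+Q)\times Q^{k-1}$ have disjoint images under $\mu$. Let $W$ be
their union and define
$$
b(w)=e\big(\beta(\mu(w))\,\nu(w)\big),\qquad
\text{where }\beta=j\theta\text{ on }\mu(W^j).
$$
Apply $T_b$ to $\sum_j\epsilon_je(jR\mu^1\cdot x)f_j$ and $g_2,\dots,g_k$.
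The result is the sum of the products in \eqref{E:sq}, multiplied by the
signs $\epsilon_j$ and by unimodular functions. Averaging as in
Lemma~\ref{L:blow}, we see that $[b]>K$.

Let $\Gamma$ be the group of unimodular functions on $W$, with characters
$z^u=\prod_wz(w)^{u(w)}$. The set $O=\{z:[zb]>K\}$ is a neighbourhood of $1$
in $\Gamma$. Let $F$ be a high power of $\sum_w|1+z(w)|^2$, normalized to
have mean one. Then $F$ is a trigonometric polynomial with nonnegative
coefficients, and $F\le1/2$ off $O$. Let $\mc U$ consist of those $u$ in the
spectrum of $F$ that satisfy (b) and $b^u\ne1$. The last condition
implies~(a).

If $p_1\ne2$, let $\zeta=1$. If $p_1=2$, let $\zeta$ be uniformly distributed
on the subgroup of $\Gamma$ formed by the functions of $w_1$. For
$z=e(\psi)$ we have $[z^N\zeta]\le K$, so $z^N\zeta\bar b\notin O$. Taking
the expectation in $\zeta$ and the Ces\`aro limit in $N$ of
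$F(z^N\zeta\bar b)$ gives
$$
\sum_u\wh F(u)\,b^{-u}\le1/2,
$$
where the sum is over the $u$ that satisfy (b) and $z^u=1$. If none of them
belonged to $\mc U$, the sum would be at least $\wh F(0)=1$.
\end{proof}

\subsection{Difference equations on grids}
Let $Q_L=\{-L,\dots,L\}^d$. A function $\psi:Q_L\to\R$ is \emph{admissible}
if $[e(N\psi)]\le K$ for all $N\in\mathbb N$. A \emph{rescaling} of $\psi$ is
a function $y\mapsto\psi(x+hy)$ on a cube $Q_{L'}$, where $h\in\mathbb N$ and
$x+hQ_{L'}\subset Q_L$. A family of admissible functions is \emph{rich} if it
is closed under rescaling and contains functions on arbitrarily large cubes.

In this section $\equiv$ means equality in the $\Q$-vector space $\R/\Q$, and
all subspaces of $\R^d$ are rational. A \emph{type} is a finite unordered
list $(H_1,\dots,H_t)$ of subspaces, with repetitions allowed. We say that
$\psi$ has this type if
$$
\Delta_{v_1}\cdots\Delta_{v_t}\psi(y)\equiv0
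\qquad\text{for all }v_i\in H_i\cap\Z^d,
$$
whenever the points involved lie in the domain of $\psi$. This property
persists when $\psi$ is rescaled or the list is lengthened. A type
\emph{occurs} in a rich family if the members of that type again form a rich
family. Let $\tau_0=(V_l)_{l\in I}$.

\begin{lm}\label{L:step}
Let $\tau$ be a type that includes the list $\tau_0$, and let $H\ne\R^d$. If
$(H,\tau)$ occurs in a rich family, then so does $(\tau,\sigma)$ for some
finite list $\sigma$ of subspaces strictly containing $H$.
\end{lm}

\begin{proof}
Let $\mc G$ be the rich family of members of type $(H,\tau)$. We distinguish
two cases, relabelling the variables when necessary.

\smallskip
\emph{Case A: $H$ contains no $V_l$ with $l\in I$.}
A vector space over $\Q$ is not a finite union of proper subspaces. So there
is a nonzero $\mu\in\Z^d$ that vanishes on $H$ and on none of the $V_l$,
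$l\in I$. We may assume that $\mu^1\ne0$. Put $\nu=\mu$ and $\rho=\tau$.

\smallskip
\emph{Case B: $H\supset V_1$ and $1\in I$.}
Write $\tau=(V_1,\rho)$. Let $V\subset V_1$ be a subspace of largest
dimension such that $(V,\rho,\sigma')$ occurs in $\mc G$ for some list
$\sigma'$ of subspaces strictly containing $H$. The zero subspace has this
property, so $V$ exists. If $V=V_1$, we are done. Suppose that $V\ne V_1$,
and replace $\mc G$ by its members of type $(V,\rho,\sigma')$. Choose
$\mu\ne0$ vanishing on $H$; then $\mu^1\ne0$. Choose $\nu\ne0$ vanishing on
$V$, with $\nu^1=0$.

\smallskip
\emph{Step 1: one relation on a large box.}
In either case let $W$ and $\mc U$ be given by Lemma~\ref{L:rel}. Given
$L_1$, choose $R$ by Gallai's theorem in dimension $d+1$ with $|\mc U|$
colours. Then choose $\psi\in\mc G$ on a cube so large, in terms of $R$, $W$,
$\mc U$ and the types, that it contains all points used below. Colour
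$(x,h)\in\{1,\dots,R\}^{d+1}$ by an element of $\mc U$ that
Lemma~\ref{L:rel} assigns to $w\mapsto\psi(x+hw)$. We obtain $u\in\mc U$,
$(x_0,h_0)$ and $q\ge1$ such that
\begin{equation}\label{E:gallai}
\sum_{w\in W}u(w)\psi(x+hw)\equiv0
\quad\text{for }(x,h)\in(x_0,h_0)+q\{-L_1,\dots,L_1\}^{d+1}.
\end{equation}
The same $u$ arises for arbitrarily large $L_1$, and we fix such a $u$.

Let $C_0,\dots,C_g$ be the nonempty intersections of $W$ with the cosets of
$H$, and pick $w^c\in C_c$. For $c\ge1$ let $H_c=H+\R(w^0-w^c)$, and put
$\sigma=(H_1,\dots,H_g)$. Choose $\kappa\in\mathbb N$ such that
\begin{equation}\label{E:kappa}
\kappa(H_c\cap\Z^d)\subset(H\cap\Z^d)+\Z(w^0-w^c),\qquad 1\le c\le g .
\end{equation}
The choice of the class $C_0$, which is made below, depends only on $u$.

Fix $L$ and take $L_1$ much larger. Choose one integer vector
$v_i\in Q_{2L}$ from each of the subspaces in $\rho$, and set
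$\psi'=\big(\prod_i\Delta_{q\kappa v_i}\big)\psi$. Then $\psi'$ satisfies
\eqref{E:gallai} on the box of half the size.

\smallskip
\emph{Step 2: grouping by cosets.}
We claim that on this box
\begin{equation}\label{E:cosets}
\sum_{c=0}^g\Psi_c(x+hw^c)\equiv0,
\end{equation}
where each $\Psi_c$ is invariant, modulo $\Q$, under translations by
$H\cap\Z^d$.

In Case A the function $\psi'$ itself has this invariance, and we take
$\Psi_c=U_c\psi'$ with $U_c=\sum_{w\in C_c}u(w)$. By (a), we may number the
classes so that $U_0\ne0$.

In Case B the functions $\Delta_v\psi'$, $v\in V_1\cap\Z^d$, have this
invariance. As $V_1\subset H$, the map $v\mapsto\Delta_v\psi'$ is therefore
additive modulo $\Q$. Write $w=w^\circ+w'$, where $w^\circ=(w_1,0,\dots,0)$
and $w'\in V_1$. For $w\in C_c$ we get
$$
\psi'(x+hw)\equiv\psi'(x+hw^\circ)+h\,\Delta_{w'}\psi'(x+hw^c).
$$
Multiply by $u(w)$ and sum over $W$. The first terms on the right cancel by
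(b). Dividing by $h$, we obtain \eqref{E:cosets} with
$\Psi_c=\Delta_{s_c}\psi'$, where $s_c=\sum_{w\in C_c}u(w)w'\in V_1$. By (a),
we may number the classes so that $\nu(s_0)\ne0$. In particular $s_0\notin V$.

\smallskip
\emph{Step 3: elimination.}
Let $y_c\in H_c\cap Q_{2L}$ for $1\le c\le g$. By \eqref{E:kappa},
$\kappa y_c=z_c+t_c(w^0-w^c)$ with $z_c\in H\cap\Z^d$ and $t_c\in\Z$, both of
size $O(L)$. The shift of $(x,h)$ by $q(z_c-t_cw^c,t_c)$ changes $x+hw^c$ by
$qz_c\in H$ and changes $x+hw^0$ by $q\kappa y_c$. Taking the differences of
\eqref{E:cosets} along these $g$ shifts removes all terms with $c\ge1$, and
leaves
$$
\Delta_{q\kappa y_1}\cdots\Delta_{q\kappa y_g}
\Psi_0(x_0+h_0w^0+q\kappa y)\equiv0,\qquad y\in Q_L.
$$
Consider the rescaling $y\mapsto\psi(x_0+h_0w^0+q\kappa y)$ on $Q_L$, and
recall that $L$ is arbitrary. In Case A it has type $(\tau,\sigma)$, which
proves the lemma in that case.

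In Case B it has type $(\R s_0,\rho,\sigma)$. Indeed, for an integer vector
$v\in\R s_0$, additivity shows that $\Delta_v\psi'$ is a rational multiple of
$\Psi_0$ modulo $\Q$. This rescaling also has type $(V,\rho,\sigma')$. Choose
$\kappa'\in\mathbb N$ with
$\kappa'((V+\R s_0)\cap\Z^d)\subset(V\cap\Z^d)+\Z s_0$. Since
$$
\Delta_{v+v'}F(y)=\Delta_vF(y+v')+\Delta_{v'}F(y),
$$
a further rescaling with step $\kappa'$, on a cube whose size is a small
fixed multiple of $L$, has type $(V+\R s_0,\rho,\sigma',\sigma)$. This
contradicts the maximality of $V$.
\end{proof}

Let $\pi_l$ be the projection $y\mapsto(0,\dots,y_l,\dots,0)$.

\begin{prop}\label{P:grid}
For every rich family there is a $D\ge1$ such that the family contains
functions $\psi$, on arbitrarily large cubes, for which all coordinate
differences of order $D$ of
$$
\Phi=\psi-\sum_{l\in I}\psi\circ\pi_l
$$
are rational.
\end{prop}

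\begin{proof}
Every function has type $(\{0\},\tau_0)$. Keeping $\tau_0$ fixed, we use
Lemma~\ref{L:step} to remove the other subspaces of dimension $0$, then those
of dimension $1$, and so on. After finitely many steps we reach a type that
occurs and consists of $\tau_0$ and some number $D_0$ of copies of $\R^d$.
Let $\psi$ have this type, and put $D=k(k+D_0)$.

Let $\partial$ be a product of at least $D$ coordinate differences. Some
block $y_l$ carries at least $k+D_0$ of them, and their directions lie in
every $V_{l'}$ with $l'\ne l$. If $l\notin I$, or if $\partial$ also involves
another block, the type gives $\partial\psi\equiv0$. In these cases
$\partial$ also annihilates $\psi\circ\pi_{l'}$ for every $l'\in I$. In the
remaining case $l\in I$ and $\partial$ involves only $y_l$. By what we have
just shown, $\partial\psi$ is independent modulo $\Q$ of the other blocks.
Hence $\partial\psi\equiv\partial(\psi\circ\pi_l)$, and again
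$\partial\Phi\equiv0$.
\end{proof}

\subsection{Conclusion of the proof}
Let $E\subset\R^{kn}$ have positive measure. We show that $\vp$ agrees with
an elementary function on a subset of $E$ of positive measure. The first
assertion of the theorem then follows by exhaustion. We may assume that $E$
consists of Lebesgue points of $e(\vp)$, and hence of all its powers.

For $\xi\in\R^{kn}$ put
$$
F_\xi(x)=\vp(x)-\sum_{l\in I}
\vp(\xi_1,\dots,\xi_{l-1},x_l,\xi_{l+1},\dots,\xi_k).
$$
Let $\mathbf e_1,\dots,\mathbf e_{2k}$ be the standard basis of $\Z^r$, and
let $y'=(\mathbf e_1,\dots,\mathbf e_k)$ and
$y''=(\mathbf e_{k+1},\dots,\mathbf e_{2k})$. The map $M\mapsto(My',My'')$
identifies the $n\times r$ matrices with $\R^{kn}\times\R^{kn}$. Let $Z$ be
the set of pairs $(\xi,M)$ such that
$$
\xi+My'\in E\quad\text{and}\quad
\Delta_{My''}^DF_\xi(\xi+My')\in\Q\ \text{ for some }D\ge1.
$$

Suppose that $Z$ is null. Consider the functions $\psi(y)=\vp(\xi+My)$ on
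$Q_L$, for all $L$, $\xi$ and $M$ such that $\xi+MQ_L\subset E$, the matrix
$M$ is injective on $\Z^r$, and $(\xi+Mx,hM)\notin Z$ for all $x\in\Z^d$ and
$h\in\mathbb N$. For each $L$ the first condition holds on a set of positive
measure, by the continuity of translations in $L^1$. The other two hold
almost everywhere. These functions are admissible by Lemma~\ref{L:restr}, so
they form a rich family. The function $\Phi$ of Proposition~\ref{P:grid} is
$F_\xi(\xi+My)$, and $\Delta_{y''}$ is a sum of translates of coordinate
differences. The proposition therefore provides a member of the family with
$(\xi,M)\in Z$, which is a contradiction.

Thus $Z$ has positive measure. By Fubini's theorem, there are $\xi$ and $D$
for which $F_\xi$ satisfies the hypothesis of Lemma~\ref{L:poly}. So $F_\xi$
agrees with a polynomial on a subset of $E$ of positive measure. Since
$\|e(NF_\xi)\|=\|e(N\vp)\|\le K$, this polynomial is elementary by
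Proposition~\ref{P:rigid}. The function $\vp-F_\xi$ is elementary as well,
and the first assertion follows.

For the second, change $\vp$ by an integer-valued function so that it is
affine on each set, and remove from each set the points that are not density
points of it. Then apply Lemma~\ref{L:blow} and Lemma~\ref{L:count}(ii).
\qed

\section{Proof of Theorem~\ref{T:ridge}}

In this section $k=2$ and $\alpha\notin\{0,-1\}$. The first step in the proof
of the next lemma is a form of \cite[Lemma 1]{LO2}. The quadratic identity in
the second step was used, for $\alpha=1$, in \cite{JS}.

\begin{lm}\label{L:open}
Let $\sigma$ be measurable on $\R^n$, with $|\sigma|\le1$ and
$K=\sup_{N\in\mathbb N}\|\sigma(\xi-\alpha\eta)^N\|<\infty$. Then
$\{\sigma=1\}$ differs from an open set by a null set.
\end{lm}

\begin{proof}
Let $B=\{\sigma\ne1\}$, let $O$ be the largest open set with $|O\cap B|=0$,
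and let $F=\{\sigma=1\}\setminus O$. We must show that $|F|=0$. Suppose that
$|F|>0$. Note that every neighbourhood of a point of $F$ meets $B$ in
positive measure.

\smallskip
\emph{Step 1.} Let $C\subset\R$ be finite and let $A_c\in\{F,B\}$ for
$c\in C$. We claim that
$$
\{(\zeta,h)\in\R^n\times\R^n:\ |h|<1,\ \zeta+ch\in A_c\text{ for all }c\in C\}
$$
has positive measure. If all $A_c$ equal $F$, this follows from the
continuity of translations. It remains to see that the claim persists when
one set $A_{c_0}=F$ is replaced by $B$. The function
$$
G(y)=\big|\{h:|h|<1,\ y+(c-c_0)h\in A_c\text{ for all }c\ne c_0\}\big|
$$
is continuous. If $\int_FG>0$, then $G$ is positive near a point of $F$, and
so $\int_BG>0$. This proves the claim.

\smallskip
\emph{Step 2.} Let $L$ be large and $C=\{i-\alpha j:0\le i,j<L\}$. Dividing
the unit circle into three equal arcs, we find $S\subset C$ with
\begin{equation}\label{E:corr}
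\Big|\sum_{0\le i,j<L}\mathbf 1_S(i-\alpha j)\,
e\big((i-\alpha j)^2/L\big)\Big|\ge L^2/6 .
\end{equation}
By Step 1 there are $\zeta$ and $h\ne0$ such that the points $\zeta+ch$,
$c\in C$, are Lebesgue points of $\sigma$, and $\sigma(\zeta+ch)=1$ exactly
when $c\in S$. Put $z(i,j)=\sigma(\zeta+(i-\alpha j)h)$.
Lemma~\ref{L:restr}, with $r=1$ and base point $(\zeta,0)$, gives
$[z^N]\le K$. The Ces\`aro means of $z^N$ tend to $\mathbf 1_S(i-\alpha j)$.

On $\T$ define
\begin{gather*}
f(x)=\sum_{0\le i<L}e\Big(\frac{(1+\alpha)i^2}L+ix\Big),\qquad
g(x)=\sum_{0\le j<L}e\Big(\frac{\alpha(1+\alpha)j^2}L+jx\Big),\\
w(x)=\sum_{0\le s<2L}e\Big(-\frac{\alpha s^2}L-sx\Big).
\end{gather*}
Van der Corput's second derivative test \cite[Theorem 2.2]{GK} bounds a sum
of $e(\gamma i^2+ix)$ over $L$ consecutive integers by
$C(L|\gamma|^{1/2}+|\gamma|^{-1/2})$. Hence $f$, $g$ and $w$ are bounded by
$C_\alpha L^{1/2}$. Since
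$$
(1+\alpha)i^2+\alpha(1+\alpha)j^2-\alpha(i+j)^2=(i-\alpha j)^2,
$$
we have
$$
\int_\T T_{z^N}(f,g)\,w=\sum_{i,j}z(i,j)^Ne\big((i-\alpha j)^2/L\big).
$$
By \eqref{E:corr}, this has modulus at least $L^2/7$ for some $N$. For that
$N$, the function $H=T_{z^N}(f,g)$ satisfies $\|H\|_1\gtrsim L^{3/2}$. It has
at most $2L$ nonzero Fourier coefficients, each of modulus at most $L$, so
$\|H\|_2\lesssim L^{3/2}$. H\"older's inequality now gives
$\|H\|_p\gtrsim L^{3/2}$, also when $p<1$. But
$\|H\|_p\le K\|f\|_{p_1}\|g\|_{p_2}\lesssim KL$, a contradiction for large
$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ridge}]
Let $F\subset\R^n$ have positive measure. By Theorem~\ref{T:main}, there is a
set $E\subset\{(\xi,\eta):\xi-\alpha\eta\in F\}$ of positive measure on which
$$
\phi(\xi-\alpha\eta)=\vp_1(\xi)+\vp_2(\eta)+\vp_0(\xi+\eta)\pmod1 .
$$
The shifts by $(0,-y/\alpha)$, $(y,0)$ and $(y,-y)/(1+\alpha)$ fix $\xi$,
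$\eta$ and $\xi+\eta$, respectively, and each changes $\xi-\alpha\eta$ by
$y$. For all small $y$, the eight points that they generate from $(\xi,\eta)$
lie in $E$ for a set of $(\xi,\eta)$ of positive measure. Hence
$\Delta_y^3\phi(\zeta)\in\Z$ for a set of $(\zeta,y)\in F\times\R^n$ of
positive measure. By Lemma~\ref{L:poly} and exhaustion, almost all of $\R^n$
is a countable union of sets of positive measure on each of which $\phi$ is a
polynomial.

Let $\zeta$ be a density point of one of these sets, and let $v$ be the
gradient at $\zeta$ of the corresponding polynomial. Lemma~\ref{L:blow}
applies at the points $(\zeta,0)$, with gradients $(v,-\alpha v)$. By
Lemma~\ref{L:count}, only finitely many values of $-\alpha v$ occur if
$p\ne2$, and only finitely many values of $(1+\alpha)v$ occur if $p=2$. So
all the polynomials are affine, and they have finitely many gradients.

Let $\ell$ be one of these affine functions. Multiplying a symbol by
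$e(-N\ell(\xi-\alpha\eta))$ amounts, up to a unimodular constant, to
translating the two inputs. Thus Lemma~\ref{L:open} applies to
$\sigma=e(\phi-\ell)$, and $\{e(\phi)=e(\ell)\}$ differs by a null set from
an open set $O_\ell$. Distinct functions $e(\ell)$ give disjoint sets
$O_\ell$, and the union of these sets has full measure. Each component of the
union lies in a single $O_\ell$. This proves the first part.

Finally, let $\phi\in C^1$ and suppose that the norms are bounded along a
sequence $|\lambda|\to\infty$. The same application of
Lemmas~\ref{L:blow} and~\ref{L:count}, to $\phi$ or $-\phi$, shows that
$\nabla\phi$ takes finitely many values. It is therefore constant.
\end{proof}

\begin{rmk}
Theorem~\ref{T:ridge} remains true when one of $p_1,p_2$ is infinite and the
other lies in $(1,\infty)$. If $p_1=\infty$, for instance, the adjoint maps
$L^{p_2'}\times L^{p_2}$ to $L^1$ and has a symbol of the same form, with
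$\phi(-\,\cdot)$ and $-1-\alpha$ in place of $\phi$ and $\alpha$. The whole
closed local $L^2$ range is thus covered.
\end{rmk}

\section{Consequences and an example}

Shrivastava \cite{Sh} proved the following for $\alpha=1$ and exponents
outside the local $L^2$ range. It is the case $\sigma=\mathbf 1_E$ of
Lemma~\ref{L:open}.

\begin{cor}
Let $k=2$, $\alpha\notin\{0,-1\}$, and let $E\subset\R^n$ be measurable. If
$\|\mathbf 1_E(\xi-\alpha\eta)\|<\infty$, then $E$ differs from an open set
by a null set.
\end{cor}

In the local $L^2$ range the next statement was known for $\gamma=2$; see
\cite{JS}.

\begin{cor}
Let $k=2$, and let $\gamma\ne0$ be real, with $\gamma\ne1$ if $n=1$. Then
$\|e^{i|\xi-\eta|^\gamma}\|=\infty$ for all $1\le p_1,p_2<\infty$.
\end{cor}

\begin{proof}
The positive powers of this symbol are dilates of it, so they all have the
same norm. Since $|\zeta|^\gamma$ is not affine on any open set,
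Theorem~\ref{T:ridge} shows that this norm is infinite.
\end{proof}

We also obtain the multilinear form of the theorem of \cite{LO1} on changes
of variable.

\begin{cor}
Suppose that no subsum of $1/p_1+\dots+1/p_k$ equals $1/2$. Let
$\Theta:\R^{kn}\to\R^{kn}$ be a $C^1$ map such that
$\|m\circ\Theta\|\le C\|m\|$ for all bounded continuous $m$. Then $\Theta$ is
affine.
\end{cor}

\begin{proof}
Take $m(\xi)=e(\lambda v\cdot\xi)$ and apply Theorem~\ref{T:C1} to
$v\cdot\Theta$, for each $v\in\R^{kn}$.
\end{proof}

Our last result shows that the openness and finiteness in
Theorem~\ref{T:ridge} do not extend to general symbols.

\begin{prop}\label{P:example}
Let $k=2$, $n=1$ and $2\le p_1,p_2,p'<\infty$. There is a measurable $\vp$
with $\sup_{\lambda\in\R}\|e(\lambda\vp)\|<\infty$, and a set $Y\subset\R^2$
of positive measure, with the following property. Every neighbourhood of
every point of $Y$ contains infinitely many squares on which $\vp$ is affine,
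with pairwise distinct gradients.
\end{prop}

\begin{proof}
To a closed square $A\times B$ we attach the three strips $\{\xi\in A\}$,
$\{\eta\in B\}$ and $\{\xi+\eta\in A+B\}$. Let $U_1,U_2,\dots$ be a base for
the open subsets of $(0,1)^2$. At step $j$, if $U_j$ is not covered by the
strips of the squares already chosen, choose a closed square
$A_j\times B_j\subset U_j$ of side at most $100^{-j}$ that avoids these
strips. Otherwise skip the step. Each of the families $(A_j)$, $(B_j)$ and
$(A_j+B_j)$ then consists of disjoint intervals.

Let $Y$ be the part of $(0,1)^2$ outside all the strips. It has positive
measure, and every $U_j$ that meets $Y$ contains a square. A point of $Y$ has
neighbourhoods avoiding any given finite set of squares, so each of its
neighbourhoods contains infinitely many. Put $\vp(\xi,\eta)=j\xi$ on
$A_j\times B_j$, and $\vp=0$ elsewhere.

Let $f_j,g_j,h_j$ be the Fourier projections of $f,g,h$ onto $A_j$, $B_j$ and
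$A_j+B_j$, respectively. Then
$$
T_{e(\lambda\vp)}(f,g)=fg+\sum_j\big(f_j(\cdot+\lambda j)-f_j\big)g_j ,
$$
and the pairing of the last sum with $h$ has modulus at most
$$
2\Big(\sum_j\|f_j\|_{p_1}^{p_1}\Big)^{1/p_1}
\Big(\sum_j\|g_j\|_{p_2}^{p_2}\Big)^{1/p_2}
\Big(\sum_j\|h_j\|_{p'}^{p'}\Big)^{1/p'} .
$$
Rubio de Francia's inequality \cite{RdF} states that
$\|(\sum|f_j|^2)^{1/2}\|_q\le C_q\|f\|_q$ for projections onto disjoint
intervals and $2\le q<\infty$. Since $\ell^2\subset\ell^q$, the last display
is at most $C\|f\|_{p_1}\|g\|_{p_2}\|h\|_{p'}$, uniformly in $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F. Bernicot and P. Germain,
\emph{Bilinear oscillatory integrals and boundedness for new bilinear
multipliers}, Adv. Math. \textbf{225} (2010), 1739--1785.

\bibitem{BH} A. Beurling and H. Helson,
\emph{Fourier--Stieltjes transforms with bounded powers},
Math. Scand. \textbf{1} (1953), 120--126.

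\bibitem{FS} D. Fan and S. Sato,
\emph{Transference on certain multilinear multiplier operators},
J. Aust. Math. Soc. \textbf{70} (2001), 37--55.

\bibitem{GHS} L. Grafakos, D. He and L. Slav\'\i kov\'a,
\emph{$L^2\times L^2\to L^1$ boundedness criteria},
Math. Ann. \textbf{376} (2020), 431--455.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer,
\emph{Ramsey Theory}, 2nd ed., Wiley, New York, 1990.

\bibitem{GK} S. W. Graham and G. Kolesnik,
\emph{Van der Corput's Method of Exponential Sums},
Cambridge University Press, Cambridge, 1991.

\bibitem{Ho} L. H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. \textbf{104} (1960), 93--140.

\bibitem{JS} K. Jotsaroop and S. Shrivastava,
\emph{Unimodular bilinear Fourier multipliers on $L^p$ spaces},
Monatsh. Math. \textbf{193} (2020), 87--103.

\bibitem{LT} M. Lacey and C. Thiele,
\emph{On Calder\'on's conjecture},
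Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{LO1} V. Lebedev and A. Olevskii,
\emph{$C^1$ changes of variable: Beurling--Helson type theorem and
H\"ormander conjecture on Fourier multipliers},
Geom. Funct. Anal. \textbf{4} (1994), 213--235.

\bibitem{LO2} V. Lebedev and A. Olevskii,
\emph{$L^p$-Fourier multipliers with bounded powers},
Izv. Math. \textbf{70} (2006), 549--585.

\bibitem{RS} R. Rubinfeld and M. Sudan,
\emph{Robust characterizations of polynomials with applications to program
testing}, SIAM J. Comput. \textbf{25} (1996), 252--271.

\bibitem{RdF} J. L. Rubio de Francia,
\emph{A Littlewood--Paley inequality for arbitrary intervals},
Rev. Mat. Iberoamericana \textbf{1} (1985), 1--14.

\bibitem{Sh} S. Shrivastava,
\emph{A note on bi-linear multipliers}, arXiv:1403.0078.

\end{thebibliography}

\end{document}
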